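\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{geometry}

\newcommand{\ac}{$\alpha$-critical}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Polynomial bounds in the finite basis theorems for\\
$\alpha$-critical graphs and weighted graphs defining facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The defect of a graph is its number of vertices minus twice its stability
number. Lov\'asz (1978) proved that the connected $\alpha$-critical graphs of
defect $\delta$ are the odd subdivisions of finitely many graphs. This theorem
was extended by Lipt\'ak and Lov\'asz (2000) to critical facet-graphs, which
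give facets of the stable set polytope, and by Doignon, Fiorini and Joret (2008)
to facet-defining graphs, which give facets of the linear ordering polytope.
Even without weights, the number of vertices of degree at least $3$ was only
known to be at most $2^{O(\delta^2)}$, and the largest known examples had about
$\delta^2$ such vertices. We show that this number is $O(\delta^4\log\delta)$
for $\alpha$-critical graphs and $O(\delta^6\log\delta)$ for both weighted
classes. In particular, facet-defining graphs have a basis whose members are of
polynomial size. We also construct graphs, belonging to all three classes, with
$\delta^{3-o(1)}$ vertices and minimum degree $3$.
\end{abstract}

\section{Introduction}

A finite simple graph $G$ is {\em \ac} if deleting any one of its edges raises
the stability number $\alpha(G)$. Such graphs are classified by their
{\em defect} $\delta=|G|-2\alpha(G)$: by the finite basis theorem of
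Lov\'asz~\cite{L78}, a connected {\ac} graph has a number of vertices of degree
at least $3$ that is bounded in terms of $\delta$ alone.

Connected {\ac} graphs produce facets of the stable set polytope~\cite{C75} and
of the linear ordering polytope~\cite{K95}. Allowing weights on the vertices
leads in the first case to {\em critical facet-graphs} and in the second to
{\em facet-defining graphs}. Lipt\'ak and Lov\'asz~\cite{LL00} carried the finite
basis theorem over to the former. Doignon, Fiorini and Joret~\cite{DFJ08} then
showed that each of the latter can be subdivided into a critical facet-graph,
and so obtained a finite basis theorem for them as well.

All three theorems rest on the bound for {\ac} graphs, and the known bounds are
very large. The best one we are aware of is due to Lov\'asz~\cite{L19}: a
connected {\ac} graph of minimum degree at least $3$ has at most $2^{3\delta^2}$
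vertices. Liu, Song and Wang~\cite{LSW24} deduce that in general there are at
most $(\delta-1)2^{3\delta^2}$ vertices of degree at least $3$ (for
$\delta\ge2$), and they ask for a better bound. On the other side, they cite an
example of Sur\'anyi~\cite{S73} with $\Omega(\delta^2)$ such vertices.

Here we show that the true growth is polynomial, and that it is faster than
quadratic. The number of vertices of degree at least $3$ is
$O(\delta^4\log\delta)$ in a connected {\ac} graph, and $O(\delta^6\log\delta)$
in a critical facet-graph. Consequently, the facet-defining graphs of subdefect
$\lambda$ have a basis made of graphs with $O(\lambda^6\log\lambda)$ vertices.
In each of the three classes, every basis contains a graph with
$\delta^{3-o(1)}$ vertices. We have not been able to determine the exact
exponent, which thus lies between $3$ and $4$ for {\ac} graphs and between $3$
and $6$ in the weighted cases.

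Definitions and the known results that we use are collected in
Section~\ref{sec-prelim}. The bound for {\ac} graphs is proved in
Section~\ref{sec-upper}. In Section~\ref{sec-weighted} we pass to weighted
graphs and draw some consequences. Section~\ref{sec-lower} contains the
construction giving the lower bound.

\section{The three classes of graphs}
\label{sec-prelim}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and
$\|S\|$ for the number of edges induced by a vertex set $S$. An edge is
{\em slack} for a stable set $S$ if neither of its ends is in $S$.

Our upper bounds concern the {\em excess} $\ex(G):=\|G\|-|G|$, which does not
change when edges are subdivided. Suppose that $G$ has minimum degree at least
$2$, and call its vertices of degree at least $3$ {\em branch vertices}. As
$\sum_v(\deg(v)-2)=2\,\ex(G)$, there are at most $2\,\ex(G)$ branch vertices,
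and their degrees sum to at most $6\,\ex(G)$. If moreover no two vertices of
degree $2$ are adjacent, there are at most $3\,\ex(G)$ vertices of degree $2$,
and hence
\begin{equation}
\label{eq-order}
|G|\le 5\,\ex(G).
\end{equation}

\subsection{$\alpha$-critical graphs}

An {\em odd subdivision} of a graph is obtained by replacing edges with paths of
odd length. To {\em split} a vertex $v$, one partitions its neighbors into
nonempty sets $N_1$ and $N_2$, and replaces $v$ with a path $v_1v'v_2$ in which
$v_i$ is joined to $N_i$. Neither operation changes the excess. The following
facts are classical, see~\cite[Chapter~12]{LP86}.

\begin{lemma}
\label{lem-classical}
A connected {\ac} graph with at least three vertices has minimum degree at least
$2$ and defect at least $1$. Splitting one of its vertices, or taking an odd
subdivision, gives a connected {\ac} graph with the same defect.
\end{lemma}

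If $e=uv$ is an edge of an {\ac} graph $G$ and $T$ is a maximum stable set of
$G-e$, then $e$ is the only edge of $G$ induced by $T$, and both $T-u$ and $T-v$
are maximum stable sets of $G$. We use this repeatedly.

\subsection{Critical facet-graphs and facet-defining graphs}

A {\em weighted graph} $(G,a)$ consists of a graph $G=(V,E)$ with at least three
vertices and a positive integer weight $a(v)$ for each $v\in V$. Let
$\alpha(G,a)$ be the largest weight of a stable set. The {\em defect} of $(G,a)$
is $a(V)-2\alpha(G,a)$. We call $(G,a)$ a {\em critical facet-graph} if $G$ is
connected, $\alpha(G-e,a)>\alpha(G,a)$ for all $e\in E$, and the inequality
$\sum_v a(v)x_v\le\alpha(G,a)$ defines a facet of the stable set polytope of
$G$, the convex hull of the incidence vectors of its stable sets.

\begin{theorem}[Lipt\'ak and Lov\'asz~\cite{LL01}]
\label{th-weights}
In a critical facet-graph with defect $\delta$, every vertex has weight at most
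$\delta$.
\end{theorem}

Next, let $\beta(G,a)$ be the maximum of $a(S)-\|S\|$ over all $S\subseteq V$,
and let $V'=\{v' : v\in V\}$ be a disjoint copy of $V$. The weighted graph
$(G,a)$ is {\em facet-defining} if
$$
\sum_{v\in V}a(v)\,x_{vv'}-\sum_{vw\in E}(x_{vw'}+x_{wv'})\le\beta(G,a)
$$
defines a facet of the linear ordering polytope on $V\cup V'$, the convex hull
of the incidence vectors of the strict linear orders on this set. Its
{\em subdefect} is $a(V)-2\beta(G,a)$. A {\em unit odd subdivision} is an odd
subdivision whose new vertices get weight $1$.

\begin{theorem}[Doignon, Fiorini and Joret~{\cite[Proposition~1 and proof of
Corollary~2]{DFJ08}}]
\label{th-DFJ}
Let $(G,a)$ be a facet-defining graph with subdefect $\lambda$. Then
\begin{enumerate}[(A)]
\item $G$ has minimum degree at least $2$, and some unit odd subdivision of
$(G,a)$ is a critical facet-graph with defect $\lambda$;
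\item if $\lambda\ge2$, then $(G,a)$ is a unit odd subdivision of a
facet-defining graph with subdefect $\lambda$ in which no two vertices of degree
$2$ are adjacent.
\end{enumerate}
\end{theorem}

With all weights equal to $1$, a connected {\ac} graph with at least three
vertices is a critical facet-graph (Chv\'atal~\cite{C75}) and a facet-defining
graph (Koppen~\cite{K95}), and its subdefect equals its defect.

\section{A polynomial bound for $\alpha$-critical graphs}
\label{sec-upper}

From now on we let
$$
F(\delta):=6\,\delta^4(1+\ln\delta).
$$

\begin{theorem}
\label{th-main}
If $G$ is an {\ac} graph with minimum degree at least $2$ and defect $\delta$,
then $\ex(G)\le F(\delta)$. In particular, $G$ has at most $2F(\delta)$ vertices
of degree at least $3$.
\end{theorem}

The proof starts from an observation made in~\cite[Section~4]{DFJ08}. Each
vertex of degree $3$ comes with three stable sets, one for each incident edge,
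and at any other vertex two of the three agree. In~\cite{DFJ08} this is fed into
Ramsey's theorem. We use it instead to build linearly independent functions in a
space of small dimension. Linear algebra was brought into the study of {\ac}
graphs by Lov\'asz~\cite{L77,L19}, and Lemma~\ref{lem-space} below follows his
treatment of geometric graphs. Products of generic low-dimensional
representations are also the tool behind the cut-covering results of Kratsch and
Wahlstr\"om~\cite{KW20}.

Given a graph $G=(V,E)$, let $A$ be a real symmetric $V\times V$ matrix whose
entries $A_{uv}$, $uv\in E$, are algebraically independent over $\mathbb{Q}$,
all other entries being $0$. We regard vectors of $\R^V$ as functions on $V$,
and denote by $\mathbf{e}_u$ the unit vector at $u$.

\begin{lemma}
\label{lem-solve}
Let $S$ and $R$ be maximum stable sets of $G$, and let $b\in\R^V$ vanish on
$R\cap S$. There is exactly one vector $g$ supported on $S\setminus R$ such that
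$Ag$ agrees with $b$ on $R$.
\end{lemma}
\begin{proof}
Every $X\subseteq S\setminus R$ has at least $|X|$ neighbors in $R\setminus S$,
since otherwise $(R\setminus N(X))\cup X$ would be a stable set larger than $R$.
By Hall's theorem there is a perfect matching between $S\setminus R$ and
$R\setminus S$. The submatrix of $A$ with rows $R\setminus S$ and columns
$S\setminus R$ is therefore nonsingular. The equations indexed by $R\cap S$ hold
automatically because $S$ is stable.
\end{proof}

For $u\notin S$, we write $g(S,R,u)$ for the vector obtained with
$b=\mathbf{e}_u$. We also let
$$
\HH(R):=\{h\in\R^V \mid h \text{ and } Ah \text{ vanish on } R\}.
$$
Thus, if $S$ and $S'$ are maximum stable sets avoiding $u$, then
\begin{equation}
\label{eq-diff}
g(S,R,u)-g(S',R,u)\in\HH(R).
\end{equation}

\begin{lemma}
\label{lem-space}
Let $G$ be an {\ac} graph with defect $\delta$ and no isolated vertex, and let
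$R$ be a maximum stable set. Then $\dim\HH(R)=\delta$, and at most
$\binom{\delta+1}{2}$ edges are slack for $R$.
\end{lemma}
\begin{proof}
Since $|V\setminus R|=|R|+\delta$, the first assertion holds if the rows of $A$
indexed by $R$ are linearly independent. Suppose that $Ax=0$, where $x$ is
supported on $R$ and $x(v)\neq0$. As $v$ is not isolated, some maximum stable
set $S$ avoids $v$. The restriction $x'$ of $x$ to $R\setminus S$ is nonzero,
and $Ax'$ vanishes on $S$. This contradicts the uniqueness in
Lemma~\ref{lem-solve}, with $R$ and $S$ exchanged.

Now let $uv$ be slack for $R$, and let $T$ be a maximum stable set of $G-uv$.
The only neighbor of $u$ in $T$ is $v\notin R$, so Lemma~\ref{lem-solve} applies
to $S=T-u$ and $b=-A\mathbf{e}_u$. It gives a vector $g$ such that
$h:=\mathbf{e}_u+g$ lies in $\HH(R)$ and is supported on $T$. We have $h(u)=1$.
Also $h(v)\neq0$, for otherwise $h$ would be supported on $T-v$, and hence be
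zero by uniqueness. So $h(u')h(v')$ is nonzero for the edge $u'v'=uv$ and for no
other edge. It follows that the quadratic forms $h\mapsto h(u)h(v)$ on $\HH(R)$,
for $uv$ slack, are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{lem-classical} we have $\delta\ge1$, and we may split vertices
until all degrees are $2$ or $3$. We then replace every edge with a path of
length $5$. Fix a maximum stable set $S_0$ of the resulting graph, still called
$G$, and let $U$ be the set of vertices of degree $3$ in $S_0$. Counting
separately the edges that meet $S_0$, and using Lemma~\ref{lem-space}, we get
\begin{equation}
\label{eq-excess}
\ex(G)=|U|+\|V\setminus S_0\|-\delta\le |U|+\binom{\delta+1}{2}.
\end{equation}
It remains to bound $|U|$, which we may assume to be positive.

Denote the neighbors of $v\in U$ by $v_1,v_2,v_3$, with indices taken mod $3$.
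Let $T_i^v$ be a maximum stable set of $G-vv_i$, and put
$$
y_i^v:=g(T_i^v-v,\,S_0,\,v),\qquad h_i^v:=y_{i+1}^v-y_{i+2}^v .
$$
Then $h_1^v+h_2^v+h_3^v=0$, and $h_i^v\in\HH(S_0)$ by~\eqref{eq-diff}. The only
neighbor of $v$ in $T_i^v$ is $v_i$, so the equation $(Ay_i^v)(v)=1$ gives
\begin{equation}
\label{eq-y}
y_i^v(v_i)=1/A_{vv_i},\qquad y_i^v(v_j)=0\quad(j\neq i).
\end{equation}

From the vectors $h_i^v$ ($v\in U$, $1\le i\le3$) select a basis
$f_1,\dots,f_d$ of their span. By Lemma~\ref{lem-space}, $d\le\delta$. Each
$f_c$ is supported on the union of two maximum stable sets, which we name $S_c$
and $S'_c$. For $v\in U$ let
$$
\Sigma(v):=\{c \mid v\notin S_c\cap S'_c\},\qquad \rho(v):=|\Sigma(v)| .
$$
Observe that
\begin{equation}
\label{eq-inactive}
f_c \text{ vanishes at } v_1,v_2,v_3 \text{ whenever } c\notin\Sigma(v).
\end{equation}
As $h_1^v(v_2)\neq0$, this implies $1\le\rho(v)\le d$.

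A vertex with large $\rho(v)$ is avoided by many of the sets $S_c,S'_c$. The
next claim shows that one stable set can avoid only few vertices with small
$\rho(v)$.

\begin{claim}
\label{claim-class}
Let $R$ be a maximum stable set, let $1\le r\le d$, and let
$W:=\{v\in U\setminus R \mid \rho(v)\le r\}$. Then
$|W|\le\frac52\,\delta\binom{\delta+1}{2}\,r$.
\end{claim}
\begin{proof}
We may assume that $R$ contains all neighbors of the vertices in $W$. Indeed, if
$v\in W$ and $v_i\notin R$, then the second neighbor of $v_i$ is in $R$, and we
can exchange it for $v_i$. Thanks to the subdivision, the vertex removed is
neither in $U$ nor adjacent to $U$.

We work in the space $\R^W$, with pointwise multiplication. Let
$\QQ\subseteq\R^W$ be spanned by the products of two vectors of $\HH(R)$,
restricted to $W$. By Lemma~\ref{lem-space}, $\dim\QQ\le\binom{\delta+1}{2}$.
For $h,k\in\R^V$ define $h\wedge k\in\R^W$ by
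$$
(h\wedge k)(w):=h(w_1)k(w_2)-h(w_2)k(w_1).
$$
Let $\KK$ be spanned by the $r$ vectors $\sum_{c=1}^d c^{\,t}f_c$, $0\le t<r$.
By the Vandermonde determinant, any $r$ coordinates of a vector of $\KK$ in the
basis $f_1,\dots,f_d$ can be prescribed freely.

Fix $v\in W$ and omit the superscript $v$. Since $\rho(v)\le r$, there are
$k_1,k_2,k_3\in\KK$ and scalars $\mu_{ic}$ such that
\begin{equation}
\label{eq-decomp}
h_i=k_i+\sum_{c\notin\Sigma(v)}\mu_{ic}f_c\quad(i=1,2,3),
\qquad k_1+k_2+k_3=0 .
\end{equation}
(Choose $k_1$ and $k_2$, and let $k_3:=-k_1-k_2$.) For $i\in\{1,2,3\}$ and
$j\in\{1,2\}$ put $z_{ij}:=g(T_i-v_i,\,R,\,v_j)$, and define functions on $W$ by
$$
Z_i:=z_{i+1,1}\,z_{i+2,2}-z_{i+1,2}\,z_{i+2,1},
\qquad
M_v:=\sum_{i=1}^3(h_i\wedge k_{i+1})\,Z_i .
$$

We first show that $M_v$ is nonzero at $v$ and zero elsewhere. Let $w\in W$,
$w\neq v$. If $Z_i(w)\neq0$, then $w$ lies in both $T_{i+1}$ and $T_{i+2}$. In
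that case neither $T_{i+1}-v$ nor $T_{i+2}-v$ contains a neighbor of $w$, so
$h_i(w_1)=h_i(w_2)=0$. Hence all three terms of $M_v(w)$ are zero.

To evaluate $M_v(v)$, recall that $v_i\in R$ and that $v$ is the only neighbor
of $v_i$ in $T_i$. The equation of $z_{ij}$ at $v_i$ thus says that
$A_{vv_i}z_{ij}(v)$ is $1$ if $i=j$, and $0$ otherwise. So $Z_1(v)=Z_2(v)=0$ and
$Z_3(v)=1/(A_{vv_1}A_{vv_2})$. By~\eqref{eq-inactive} and~\eqref{eq-decomp},
$k_1$ agrees with $h_1$ at $v_1$ and $v_2$. Using~\eqref{eq-y}, we find
$$
M_v(v)=(h_3\wedge h_1)(v)\,Z_3(v)=(A_{vv_1}A_{vv_2})^{-2}\neq0 .
$$

The functions $M_v$, $v\in W$, are therefore linearly independent. We now place
them in a common space of small dimension. Since $k_1+k_2+k_3=0$, the function
$k_i\wedge k_{i+1}$ does not depend on $i$, and~\eqref{eq-decomp} gives
\begin{equation}
\label{eq-expand}
M_v=(k_1\wedge k_2)(Z_1+Z_2+Z_3)
+\sum_{i=1}^3\sum_{c\notin\Sigma(v)}\mu_{ic}\,(f_c\wedge k_{i+1})\,Z_i .
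\end{equation}
By~\eqref{eq-diff}, the function
$$
Z_1+Z_2+Z_3=(z_{11}-z_{31})(z_{22}-z_{32})-(z_{12}-z_{32})(z_{21}-z_{31})
$$
belongs to $\QQ$.

A single $Z_i$ need not belong to $\QQ$. However, let $S$ be any maximum stable
set containing $v$. Then $v_j\notin S$, and $z_{ij}-g(S,R,v_j)$ is a vector of
$\HH(R)$ that agrees with $z_{ij}$ outside $S$. Hence $Z_i$ agrees on
$W\setminus S$ with a function in $\QQ$. For $c\notin\Sigma(v)$ this applies to
both $S=S_c$ and $S=S'_c$. Moreover, $f_c\wedge k_{i+1}$ vanishes on
$W\cap S_c\cap S'_c$ by~\eqref{eq-inactive}. Denoting by $\chi_c$ and $\chi'_c$
the indicator functions of $W\setminus S_c$ and $(W\cap S_c)\setminus S'_c$, we
obtain
$$
(f_c\wedge k_{i+1})\,Z_i=(f_c\wedge k_{i+1})(\chi_c\,q+\chi'_c\,q')
\quad\text{for some } q,q'\in\QQ .
$$
By~\eqref{eq-expand}, every $M_v$ thus lies in the span of the functions
$$
(k\wedge k')\,q,\qquad \chi_c\,(f_c\wedge k)\,q,\qquad
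\chi'_c\,(f_c\wedge k)\,q
\qquad(k,k'\in\KK,\ q\in\QQ,\ 1\le c\le d).
$$
This span does not depend on $v$, and its dimension is at most
$\big(\binom r2+2dr\big)\binom{\delta+1}{2}$. As $r\le d\le\delta$, the claim
follows.
\end{proof}

Let $L:=\frac52\delta\binom{\delta+1}{2}$. For a maximum stable set $R$, let
$n_r$ be the number of $v\in U\setminus R$ with $\rho(v)\le r$. Then
$n_r\le Lr$ by Claim~\ref{claim-class}, and summation by parts gives
$$
\sum_{v\in U\setminus R}\frac1{\rho(v)}
=\frac{n_d}{d}+\sum_{r=1}^{d-1}\frac{n_r}{r(r+1)}
\le L\sum_{r=1}^d\frac1r\le L(1+\ln\delta).
$$
We add up these inequalities for the $2d$ choices
$R=S_1,S'_1,\dots,S_d,S'_d$. Each $v\in U$ is avoided by at least $\rho(v)$ of
them, and hence
$$
|U|\le 2dL(1+\ln\delta)\le 5\delta^2\binom{\delta+1}{2}(1+\ln\delta).
$$
Together with~\eqref{eq-excess} and $\binom{\delta+1}{2}\le\delta^2$, this
yields $\ex(G)\le F(\delta)$.
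\end{proof}

\section{The weighted case and some consequences}
\label{sec-weighted}

We now extend Theorem~\ref{th-main} to critical facet-graphs. Following
Lipt\'ak and Lov\'asz~\cite{LL00}, we view such a graph as a homomorphic image
of an {\ac} graph with the same defect. The homomorphism may create new branch
vertices by gluing long paths together. We show that this costs only a factor
$O(\delta^2)$, with the help of a theorem of Mader~\cite{M72}: for $k\ge1$,
every graph of average degree at least $4k$ has a $(k+1)$-connected subgraph.

\begin{theorem}
\label{th-weighted}
If $(G,a)$ is a critical facet-graph with defect $\delta$, then
$\ex(G)\le55\,\delta^2F(\delta)$.
\end{theorem}
\begin{proof}
We may assume that $G$ is not an odd cycle. Call a stable set of $G$ {\em tight}
if its weight is $\alpha(G,a)$. The tight sets span a facet of a
full-dimensional polytope. Hence every affine equation satisfied by all their
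incidence vectors is a multiple of $\sum_va(v)x_v=\alpha(G,a)$. In particular:
\begin{enumerate}[(i)]
\item a nontrivial equation valid for all tight sets involves every variable;
\item every edge is slack for some tight set;
\item no odd cycle of $G$ has exactly one slack edge for every tight set.
\end{enumerate}
Here (ii) holds because otherwise $x_u+x_v=1$ would be valid for some edge $uv$,
while $|G|\ge3$. If a cycle $C$ violated (iii), then
$\sum_{v\in C}x_v=(|C|-1)/2$ would be valid. So $C$ would be spanning, $a$ would
be constant, and $\alpha(G)=\alpha(C)$. Criticality would then force $G=C$.

Replace each vertex $v$ of $G$ with a stable set of $a(v)$ copies, and each edge
with a complete bipartite graph. The resulting graph has stability number
$\alpha(G,a)$. Let $H$ be a minimal spanning subgraph of it with the same
stability number, and let $\varphi$ map each copy to its original. Then $H$ is
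{\ac} with defect $\delta$. Every edge of $G$ is the image of an edge of $H$,
because $(G,a)$ is critical. If $S$ is tight, then $\varphi^{-1}(S)$ is a
maximum stable set of $H$, and we call an edge of $H$ slack for $S$ if its image
is. By (ii), every vertex of $H$ is avoided by some maximum stable set, and so
is every edge. Hence $H$ has minimum degree at least $2$.

Let $B$ consist of the branch vertices of $H$ and of one vertex from each
component of $H$ that is a cycle. By Lemma~\ref{lem-classical}, $H$ has at most
$\delta$ components. By Theorem~\ref{th-main}, the degrees of the vertices in
$B$ then sum to at most $6F(\delta)+2\delta\le7F(\delta)$. The components of
$H-B$ are paths, which we call {\em threads}. Each sends two edges to $B$, so
there are at most $4F(\delta)$ threads.

A thread has at most one slack edge for a given tight set. Indeed, between two
consecutive slack edges the vertices lie alternately outside and inside the
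corresponding maximum stable set of $H$, starting and ending outside, and
exchanging them would give a larger stable set. Thus, for a subpath $P$ of a
thread, the number $\sigma_P$ of slack edges of $P$ is $0$ or $1$. If $P$ has
length $\ell$ and ends $p,p'$, then in terms of the incidence vector $x$ of the
tight set we have
\begin{equation}
\label{eq-sigma}
\sigma_P=\ell-x_{\varphi(p)}-x_{\varphi(p')}
-2\sum_{u\text{ interior to }P}x_{\varphi(u)} .
\end{equation}

\begin{claim}
\label{claim-threads}
The map $\varphi$ is injective on each thread, and the union of the images of
two threads contains no cycle.
\end{claim}
\begin{proof}
Suppose that two vertices of a thread have the same image, and let $P$ be a
shortest subpath with two such ends. If $P$ has even length, then $\sigma_P$ is
always even by~\eqref{eq-sigma}, hence zero, contrary to (ii). If $P$ has odd
length, then its image is an odd cycle and $\sigma_P$ is always $1$, contrary to
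(iii).

The images of the threads are thus paths. If two of them together contain a
cycle, then the two threads have subpaths $P$ and $P'$ whose images have the
same ends $v,w$ and form a cycle $C$. If $C$ is odd, \eqref{eq-sigma} gives
$\sigma_P+\sigma_{P'}=1$ for all tight sets, contrary to (iii). If $C$ is even,
it gives $\sigma_P=\sigma_{P'}$. This equation does not involve $x_v$, but it
does involve the vertices of $C$ other than $v$ and $w$, contrary to (i).
\end{proof}

Let $\Gamma$ be the graph on the threads in which two threads are adjacent if
their images meet. By Claim~\ref{claim-threads}, these images then meet in a
single subpath. Build the union of all images by adding one path at a time. A
path that meets $t$ earlier paths meets their union in at most $t$ components,
and so raises the excess by at most $t$. The edges of $G$ outside the union are
images of edges incident to $B$. Therefore
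\begin{equation}
\label{eq-gamma}
\ex(G)\le\|\Gamma\|+7F(\delta).
\end{equation}

\begin{claim}
\label{claim-sparse}
The average degree of $\Gamma$ is less than $12m$, where $m:=\delta(\delta+1)$.
\end{claim}
\begin{proof}
Otherwise, Mader's theorem gives a $(3m+1)$-connected subgraph $\Gamma'$ of
$\Gamma$. Take a thread $P=p_0p_1\dots p_\ell$ in $\Gamma'$. Assign each of its
at least $3m+1$ neighbors in $\Gamma'$ to a vertex $p_i$ such that
$\varphi(p_i)$ lies in the image of that neighbor. Threads are disjoint, so by
Theorem~\ref{th-weights} each $p_i$ receives at most $\delta-1\le m/2$
neighbors. Let $j$ be least such that $I:=\{p_1,\dots,p_j\}$ receives more than
$m$ neighbors. Then $I\cup\{p_0\}$ receives at most $2m$, so
$J:=\{p_{j+1},\dots,p_\ell\}$ also receives more than $m$.

By (ii), there are tight sets $S$ and $S'$ for which $p_0p_1$ and $p_jp_{j+1}$,
respectively, are slack. In each case this is the only slack edge of $P$. Let
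$D$ be the symmetric difference of $S$ and $S'$. An edge of $G$ that is slack
for neither set has both or none of its ends in $D$, while an edge that is slack
for exactly one of them has exactly one end in $D$. Hence one of $\varphi(I)$
and $\varphi(J)$ is contained in $D$, and the other is disjoint from $D$.

Call a thread {\em clean} if none of its edges is slack for $S$ or for $S'$. The
image of a clean thread is contained in $D$ or disjoint from $D$. By
Lemma~\ref{lem-space}, all threads but at most $m$ are clean, so the clean
threads of $\Gamma'$ induce a connected subgraph. Consequently their images are
either all contained in $D$ or all disjoint from $D$. This is impossible, since
both $I$ and $J$ receive a clean thread.
\end{proof}

Claim~\ref{claim-sparse} gives
$\|\Gamma\|\le6m\cdot4F(\delta)\le48\,\delta^2F(\delta)$, and the theorem
follows from~\eqref{eq-gamma}.
\end{proof}

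We can now strengthen the finite basis theorem of~\cite{DFJ08}. For subdefect
$1$ the basis is known to consist of the triangle alone.

\begin{cor}
\label{cor-fdg}
A facet-defining graph with subdefect $\lambda\ge2$ has at most
$110\,\lambda^2F(\lambda)$ vertices of degree at least $3$. It is a unit odd
subdivision of a facet-defining graph with at most
$275\,\lambda^2F(\lambda)=O(\lambda^6\log\lambda)$ vertices.
\end{cor}
\begin{proof}
By Theorems~\ref{th-DFJ}(A) and~\ref{th-weighted}, every facet-defining graph
with subdefect $\lambda$ has minimum degree at least $2$ and excess at most
$55\,\lambda^2F(\lambda)$. This gives the first assertion. The second follows
from Theorem~\ref{th-DFJ}(B) and~\eqref{eq-order}.
\end{proof}

If all weights are $1$, we may use Theorem~\ref{th-main} in place of
Theorem~\ref{th-weighted}. Thus every connected {\ac} graph with defect
$\delta\ge2$ is an odd subdivision of one with at most $5F(\delta)$ vertices.

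Our last consequence concerns arbitrary graphs. For these, the bound previously
obtained by Liu, Song and Wang~\cite{LSW24} was $n\le2^{O(\delta^2)}$.

\begin{cor}
Let $G$ be a graph with $n\ge3$ vertices and defect $\delta$ in which no three
vertices meet all maximum stable sets. Then $n\le2F(\delta)$, and so
$\alpha(G)\le n/2-\Omega\big((n/\log n)^{1/4}\big)$.
\end{cor}
\begin{proof}
Let $H$ be an {\ac} spanning subgraph of $G$ with $\alpha(H)=\alpha(G)$. A
vertex together with its neighbors in $H$ meets every maximum stable set of $H$,
hence every maximum stable set of $G$. So $H$ has minimum degree at least $3$,
and Theorem~\ref{th-main} applies.
\end{proof}

\section{A nearly cubic lower bound}
\label{sec-lower}

A graph of minimum degree at least $3$ is not a subdivision of any smaller
graph. The graphs in the next theorem, with all weights equal to $1$, therefore
belong to every basis for each of our three classes.

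\begin{theorem}
\label{th-lower}
There is a constant $C$ such that, for every sufficiently large $\delta$, there
is a connected {\ac} graph with defect $\delta$, minimum degree $3$, and at
least $\delta^3e^{-C\sqrt{\ln\delta}}$ vertices.
\end{theorem}

We first build an acyclic digraph with $\delta$ terminals in which every arc is
needed to connect some pair of terminals. Digraphs of this kind are studied
under the name of reachability preservers~\cite{AB18}. Ours consists of many
grids, attached to the terminals along the induced matchings of Ruzsa and
Szemer\'edi~\cite{RS78}. We then turn the digraph into an {\ac} graph.

\begin{proof}[Proof of Theorem~\ref{th-lower}]
Let $n:=\lfloor\delta/5\rfloor$. By Behrend's theorem~\cite{B46}, there is a set
$B\subseteq\{1,\dots,n\}$ of even size $2k\ge ne^{-O(\sqrt{\ln n})}$ in which
$b+b'=2b''$ holds only when $b=b'=b''$.

The digraph has {\em sources} $s_1,\dots,s_{2n}$ and {\em sinks}
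$t_1,\dots,t_{\delta-2n}$. For each $x\in\{1,\dots,n\}$ it contains a
$k\times k$ grid, whose arcs point rightwards and downwards. Label the $2k$ rows
and columns of this grid bijectively by $B$. For the row or column labelled $b$,
add an arc from $s_{x+b}$ to its first node and an arc from its last node to
$t_{x+2b}$. We call the resulting path from $s_{x+b}$ to $t_{x+2b}$ a
{\em line}. The digraph is acyclic and every arc lies on a line. There are
$N:=nk^2$ grid nodes, each of in-degree and out-degree $2$.

\begin{claim}
\label{claim-lines}
A line is the only directed path between its ends.
\end{claim}
\begin{proof}
A directed path from $s_{x+b}$ to $t_{x+2b}$ runs through a single grid, say
grid $y$. It enters on a line labelled $b'$ and leaves on a line labelled $b''$,
where $y+b'=x+b$ and $y+2b''=x+2b$. Hence $b+b'=2b''$, so that $b=b'=b''$ and
$y=x$. Within the grid, a row or column is the only directed path from its first
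node to its last.
\end{proof}

We now define $G$. Each grid node $u$ gives two adjacent vertices $u^-$ and
$u^+$. Each source $s$ gives one vertex $s=s^+$, and each sink $t$ one vertex
$t=t^-$. Each arc $(u,w)$ gives the edge $u^+w^-$. Finally, let $K$ consist of
the sources, the sinks and two new vertices $o,o'$. We join all pairs of
vertices in $K$, except for the pairs $s,t$ such that the digraph has a path
from $s$ to $t$. The graph $G$ is connected and has $2N+\delta+2$ vertices.
Those outside $K$ have degree $3$, and those in $K$ have degree at least $3$.

For a set $X$ of grid nodes, let
$$
I(X):=\{u^+\mid u\in X\}\cup\{u^-\mid u \text{ a grid node not in } X\}.
$$
This set has $N$ elements, and it is stable if no arc leads from $X$ to a grid
node outside $X$. In particular, $I(\varnothing)\cup\{o\}$ is stable.

A stable set has at most $N$ vertices outside $K$ and at most two in $K$. If it
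has two in $K$, these are a source $s$ and a sink $t$ joined by a directed path.
It then misses both $u^-$ and $u^+$ for some node $u$ of the path. For otherwise
it would contain $u^+$ for each successive grid node of the path, and the last
of these vertices is adjacent to $t$. Therefore $\alpha(G)=N+1$, and $G$ has
defect $\delta$.

It remains to exhibit, for each edge $e$, a stable set of $G-e$ with $N+2$
vertices.
\begin{itemize}
\item If $e$ lies in $K$, take its two ends together with $I(X)$, where $X$ is
the set of grid nodes reachable from a source that is an end of $e$. If the
other end is a sink, no arc leads to it from $X$, by the definition of the edges
in $K$.
\item If $e=u^-u^+$, take $I(X)\cup\{u^-,o\}$, where $X$ is the set of grid
nodes reachable from $u$, including $u$. By acyclicity, no in-neighbor of $u$ is
in $X$.
\item If $e$ comes from an arc on the line from $s$ to $t$, take
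$I(X)\cup\{s,t\}$, where $X$ is the set of grid nodes reachable from $s$ without
using this arc. The vertices $s$ and $t$ are not adjacent, and by
Claim~\ref{claim-lines} the sink $t$ cannot be reached from $s$ without the arc.
\end{itemize}
Thus $G$ is {\ac}, and $|G|\ge2nk^2\ge\delta^3e^{-O(\sqrt{\ln\delta})}$.
\end{proof}

Theorems~\ref{th-main} and~\ref{th-lower} leave a gap of a factor
$\delta^{1+o(1)}$ for {\ac} graphs. We do not know whether every connected {\ac}
graph with defect $\delta$ has at most $\delta^{3+o(1)}$ vertices of degree at
least $3$, nor whether weights can increase the exponent.

\begin{thebibliography}{99}

\bibitem{AB18} A.~Abboud and G.~Bodwin.
Reachability preservers: new extremal bounds and approximation algorithms.
arXiv:1710.11250.

\bibitem{B46} F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

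\bibitem{C75} V.~Chv\'atal.
On certain polytopes associated with graphs.
{\em J. Combin. Theory Ser. B}, 18:138--154, 1975.

\bibitem{DFJ08} J.-P. Doignon, S.~Fiorini, and G.~Joret.
Weighted graphs defining facets: a connection between stable set and linear
ordering polytopes. arXiv:0809.3724, 2008.

\bibitem{K95} M.~Koppen.
Random utility representation of binary choice probabilities: critical graphs
yielding critical necessary conditions.
{\em J. Math. Psych.}, 39:21--39, 1995.

\bibitem{KW20} S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: new tools for kernelization.
{\em J. ACM}, 67(3):16:1--16:50, 2020.

\bibitem{LL00} L.~Lipt\'ak and L.~Lov\'asz.
Facets with fixed defect of the stable set polytope.
{\em Math. Program.}, 88:33--44, 2000.

\bibitem{LL01} L.~Lipt\'ak and L.~Lov\'asz.
Critical facets of the stable set polytope.
{\em Combinatorica}, 21:61--88, 2001.

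\bibitem{LSW24} X.~Liu, Z.-X. Song, and Z.~Wang.
On tight $(k,\ell)$-stable graphs. arXiv:2404.01639, 2024.

\bibitem{L77} L.~Lov\'asz.
Flats in matroids and geometric graphs.
In {\em Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{L78} L.~Lov\'asz.
Some finite basis theorems on graph theory.
In {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18,
pages 717--729. North-Holland, 1978.

\bibitem{L19} L.~Lov\'asz.
{\em Graphs and Geometry}. American Mathematical Society, 2019.

\bibitem{LP86} L.~Lov\'asz and M.~D. Plummer.
{\em Matching Theory}. North-Holland, 1986.

\bibitem{M72} W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend
gro{\ss}er Kantendichte.
{\em Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem{RS78} I.~Z. Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
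In {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18,
pages 939--945. North-Holland, 1978.

\bibitem{S73} L.~Sur\'anyi.
On line critical graphs.
In {\em Infinite and Finite Sets (Keszthely, 1973)}, Colloq. Math. Soc. J\'anos
Bolyai 10, pages 1411--1444. North-Holland, 1975.

\end{thebibliography}

\end{document}
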